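\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Completeness of integrals of Bethe vectors]
{Completeness of integrals of Bethe vectors\\ and the elliptic qKZB heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fundamental system of solutions of Takebe's difference equations with
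elliptic coefficients is given by convergent integrals of Bethe vectors, and
its inverse is computed. The same method proves the Felder--Varchenko
conjecture on the qKZB heat equation for integrals of any dimension.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper we determine all solutions of the difference system which
Takebe \cite{T} associated with XYZ-type spin chains, for every non-real step.

The system depends on spins $l_1,\dots,l_N$ with integral sum $M$, a rational
number $\eta$ and a step $\kappa$. Following Reshetikhin \cite{R}, Takebe
solved it by a Jackson-type sum of Bethe vectors in $M$ variables
\cite[Theorem 3.2]{T}. He obtained an analytic solution under an arithmetic
condition on $\kappa$ which makes the sum finite. Completeness of the
solutions is not discussed there.

The closely related qKZB equations were solved by $M$-dimensional contour
integrals by Felder, Tarasov and Varchenko \cite{FTV1,FTV2}. Mukhin and
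Varchenko \cite{MV} treated finite-dimensional modules for non-real $\eta$.
For $M=1$, Felder and Varchenko \cite{FV2} proved that these integrals are
complete and satisfy a heat equation. They conjectured the heat equation for
all $M$ \cite[Conjecture 3.3]{FV1}, and posed the case $M>1$ of their
identities as an open problem \cite{FV2}. Etingof and Varchenko \cite{EV}
proved the trigonometric limits of the orthogonality relation and of the heat
equation. To our knowledge the elliptic case $M>1$ has remained open.

We use the integrals of \cite{FTV2} and prove three results for arbitrary $M$.
The integrals are regular at rational $\eta$ whose denominator is not too
small, and there they form a fundamental matrix of Takebe's system with an
explicit inverse (Theorem \ref{main}). They satisfy an inversion formula for
all real $\eta$ and all real spins (Theorem \ref{inv}). They satisfy the
conjectured heat equation, with an explicit constant (Theorem \ref{heat}).

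The strategy is to cancel residues in the dynamical variable and then send the
contour to infinity, as Chalykh and Etingof \cite{CE} did for Baker--Akhiezer
functions; see also \cite{EV}. For $M=1$ the cancellation was derived in
\cite{FV2} from resonance relations (cf.\ \cite{FV3}). We obtain it instead
from a kernel which does not depend on the order of the sites. At infinity the
integrals become finite sums of residues, and the theorems reduce to two
identities for the elliptic gamma function.

\medskip
Section 1 treats weight functions, and Section 2 relates them to Takebe's
system. The main theorem is stated in Section 3, and its proof is completed in
Section 4 by the inversion formula. Section 5 contains the heat equation. The
analytic continuation of the integrals is carried out in the appendix.

\section{Weight functions}

We write $\e(x)=e^{2\pi ix}$, $t_{ij}=t_i-t_j$ and
$\theta(x)=\theta_\tau(x)=\theta_{11}(x;\tau)/\theta_{11}'(0;\tau)$, so that
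$\theta(x+1)=-\theta(x)$ and $\theta(x+\tau)=-\e(-x-\tau/2)\theta(x)$. The
symbol $\Sym$ denotes the sum over all permutations of the variables $t_j$.
A modulus is displayed after a vertical bar when necessary.

Fix $M\ge1$, $N\ge2$, a number $\gam\ne0$ and $N$ {\em sites}
$(z_k,s_k)\in\C^2$. Unless otherwise stated,
\begin{equation}\label{bal}
 s_1+\dots+s_N=M\gam .
\end{equation}
``Generic'' means outside a countable union of proper affine subspaces of the
parameter space under consideration.

\begin{defn}
An {\em index} is a vector $I\in\Z_{\ge0}^N$ with sum $M$. It divides
$1,\dots,M$ into consecutive blocks of lengths $I_k$, and $k(j)$ is the number
of the block containing $j$. For $\lam\in\C$ put
\[
 \lam_0=\lam,\qquad \lam_k=\lam_{k-1}-2s_k+2\gam I_k,\qquad
 m_k=(\lam_{k-1}+\lam_k)/2 ,
\]
so that $\lam_N=\lam_0$. The {\em weight function} \cite{TV,FTV1} is
$W_I(t;\lam)=\Sym w_I/\prod_kI_k!$, where
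\begin{gather*}
 w_I=\prod_{k(i)<k(j)}\frac{\theta(t_{ij}+\gam)}{\theta(t_{ij})}
     \prod_{j=1}^M\varphi_{k(j)}(t_j;m_{k(j)}),\\
 \varphi_k(x;m)=\theta(x-z_k+m)\prod_{k'<k}\theta(x-z_{k'}+s_{k'})
     \prod_{k'>k}\theta(x-z_{k'}-s_{k'}).
\end{gather*}
The function $\bar W_I(t;\lam)$ is obtained by changing the signs of
$\gam,s,\lam$.
\end{defn}

Under $t_j\mapsto t_j+1$ and $t_j\mapsto t_j+\tau$ every term of $W_I$ has the
multipliers
\begin{equation}\label{mult}
 (-1)^N,\qquad (-1)^N\e\bigl(-Nt_j-N\tau/2+\textstyle\sum_kz_k-\lam\bigr).
\end{equation}
(Without \eqref{bal}, replace $\lam$ here by $\lam+M\gam-\sum s_k$.) The poles
cancel by symmetry, so $W_I$ belongs to the space $\Theta(\lam)$ of symmetric
entire functions with these multipliers. Likewise $\bar W_I\in\Theta(-\lam)$.
The dimension of $\Theta(\lam)$ is $\binom{N+M-1}{M}$, the number of indices.
Directly from the definition,
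\begin{gather}
 W_I(-t;\lam)|_{z\to-z}=(-1)^{MN}\bar W_I(t;\lam),\label{refl}\\
 W_I|_{z_k\to z_k+\tau}=\rho_{k,I}(\lam)
   \prod_j\bigl(-\e(t_j-z_k-\tau/2)\bigr)\,W_I,\label{zshift}
\end{gather}
where
$\rho_{k,I}(\lam)=\e\bigl(I_km_k+s_k\sum_{k'>k}I_{k'}-s_k\sum_{k'<k}I_{k'}\bigr)$.
For $\bar W_I$, formula \eqref{zshift} holds with $\rho^{-1}$ in place of $\rho$.

Put $[I]=\prod_k\prod_{n=1}^{I_k}\theta(n\gam)/\theta(\gam)$, and let $Q(\lam)$
be the diagonal matrix with entries
\[
 Q_I(\lam)=[I]\prod_{k=1}^N\prod_{n=1}^{I_k}
 \frac{\theta(2s_k-(n-1)\gam)}{\theta(\lam_{k-1}+n\gam)\,\theta(\lam_k-n\gam)} .
\]
This is the elliptic Shapovalov form of \cite{FV1}. We call $I$
{\em admissible} if $n\gam\notin\Z$ and $2s_k-(n-1)\gam\notin\Z$ for all $k$
and $1\le n\le I_k$.

\begin{lem}\label{unfold}
Let $n_j$ run through $1-I_k,3-I_k,\dots,I_k-1$ as $j$ runs through the $k$-th
block. Then $[I]\,W_I=\Sym\tilde w_I$, where
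\[
 \tilde w_I=\prod_{i<j}\frac{\theta(t_{ij}+\gam)}{\theta(t_{ij})}
 \prod_j\varphi_{k(j)}(t_j;m_{k(j)}+n_j\gam).
\]
\end{lem}

\begin{proof}
Symmetrizing first within each block, we only need
\[
 \Sym\prod_{i<j\le n}\frac{\theta(t_{ij}+\gam)}{\theta(t_{ij})}
 \prod_{j=1}^n\theta(t_j+(2j-1-n)\gam)
 =\prod_{j=1}^n\frac{\theta(j\gam)}{\theta(\gam)}\,\theta(t_j).
\]
Both sides are entire theta functions of order one in each variable, with the
same multipliers, so they are proportional. At $t_j=x+(n-j)\gam$ one term
survives on the left, and it equals the right hand side.
\end{proof}

\subsection*{Residues}

In this subsection the parameters are generic. Let
\[
 \Delta(t)=\prod_{j,k}\frac1{\theta(t_j-z_k-s_k)\theta(t_j-z_k+s_k)}
 \prod_{i<j}\frac{\theta(t_{ij})^2}{\theta(t_{ij}+\gam)\theta(t_{ij}-\gam)} .
\]
For an index $L$ and $\eps=\pm$, let $z_L^\eps\in\C^M$ be the point whose
coordinates form the {\em strings} $z_k+\eps(s_k-n\gam)$, $0\le n<L_k$. If
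$x_0,x_1,\dots$ are the variables on the $k$-th string, the polar hyperplanes
of $\Delta$ through $z_L^\eps$ are given by the linear forms
$x_0-z_k-\eps s_k$ and $x_n-x_{n-1}+\eps\gam$. There are $M$ such forms in
all. We denote by $\Res_L^\eps h$ the value at $z_L^\eps$ of their product
with $h$.

Let $h$ be symmetric with $h/\Delta$ holomorphic, and let $\beta$ be
$\prod_{i<j}\theta(t_{ij}+\gam)/\theta(t_{ij})$ times a holomorphic function.
As a function of $t_j$, the product $h\beta$ has the {\em lower} poles
$z_k-s_k$ and $t_{j'}+\gam$ $(j'>j)$, and the {\em upper} poles $z_k+s_k$ and
$t_i-\gam$ $(i<j)$.

\begin{lem}\label{iter}
Taking the sum of the residues of $h\beta$ at the lower poles, successively in
$t_M,\dots,t_1$, gives $\sum_L\Res^-_Lh\cdot(\Sym\beta)(z_L^-)$. The upper
poles, taken in $t_1,\dots,t_M$, give $\sum_L\Res^+_Lh\cdot(\Sym\beta)(z_L^+)$.
\end{lem}

\begin{proof}
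Suppose that $n$ variables have already been placed on the $k$-th string, and
put $x=t_j-z_k+s_k$. The relevant singular factors telescope:
$x^{-1}\prod_{i=0}^{n-1}(x-i\gam)/(x-(i+1)\gam)=(x-n\gam)^{-1}$. So $t_j$ has
one simple lower pole for each $k$, and it prolongs the $k$-th string. The
points reached are therefore those permutations of the $z_L^-$ for which
$t_j=t_i+\gam$ holds for no $i<j$. At the other permutations $\beta$ vanishes.
The upper poles are treated in the same way.
\end{proof}

The next formula is a version of the orthogonality of weight functions in
\cite{TV}.

\begin{prop}\label{orth}
$\sum_L\Res_L^\eps\bigl(\Delta\,W_I(\cdot\,;\lam)\,\bar W_J(\cdot\,;\lam)\bigr)
=(-\eps)^M\delta_{IJ}/Q_I(\lam)$.
\end{prop}

\begin{proof}
The function $\Delta\tilde w_I\bar W_J$ is elliptic in each variable. Let $R_j$
be the result of taking its upper residues in $t_1,\dots,t_j$ and its lower
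residues in $t_M,\dots,t_{j+1}$. These two operations commute, since the two
kinds of strings are in general position. The residue theorem in $t_j$ gives
$R_{j-1}+R_j=0$. By Lemmas \ref{unfold} and \ref{iter}, the sums for $\eps=+$
and $\eps=-$ therefore differ by the factor $(-1)^M$.

Write $I\ge L$ if $I_1+\dots+I_k\ge L_1+\dots+L_k$ for all $k$. A term of $W_I$
vanishes at $z_L^-$ unless the $k$-th string starts in a block with number at
most $k$ and the block numbers do not increase along it. Hence $W_I(z_L^-)=0$
unless $I\ge L$, and a single term survives if $I=L$. Similarly
$\bar W_J(z_L^-)=0$ unless $L\ge J$. At $z_L^+$ both inequalities are reversed.
So the sum vanishes for $I\ne J$, and for $I=J$ only $L=I$ contributes.

In this last term, with $\eps=-$, all factors which involve two different sites
cancel. The site $k$ contributes
\[
 \prod_{n=1}^{I_k}\frac{\theta(x_n+m_k)\theta(x_n-m_k)}{\theta(x_n-s_k)}\,
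 \frac{\theta(\gam)}{\theta(n\gam)},\qquad x_n=-s_k+(n-1)\gam .
\]
Since $x_n+m_k=\lam_k-(I_k-n+1)\gam$ and
$x_n-m_k=-\lam_{k-1}-(I_k-n+1)\gam$, the product over $k$ is $1/Q_I$.
\end{proof}

\begin{cor}\label{kernel}
For generic $\gam,s$ and all $z$, the kernel
$\sum_I\bar W_I(t';\lam)Q_I(\lam)W_I(t;\lam)$ is holomorphic for
$\lam\notin\gam\Z+\Z+\tau\Z$.
\end{cor}

\begin{proof}
For generic $z$ and $\lam$, the $W_I$ and the $Q_I\bar W_I$ are dual bases of
$\Theta(\lam)$ and $\Theta(-\lam)$ for the pairing
$\sum_L\Res_L^-(\Delta fg)$. Neither the spaces nor the pairing depend on the
order of the sites. Hence the kernel does not, and by continuity this holds for
all $z$. Modulo $\gam\Z+\Z+\tau\Z$, its other possible poles are the points
$2(s_1+\dots+s_k)$, $0<k<N$. For the reversed order they are the points
$2(s_{k+1}+\dots+s_N)$. For generic $s$ these two sets are disjoint.
\end{proof}

\section{Difference equation}

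We recall the system of \cite{T} in its IRF form. Let $l_1,\dots,l_N$ be
positive elements of $\frac12\Z$ with sum $M$, and let $\eta=r'/r$ be in lowest
terms. We assume
\begin{equation}\label{etacond}
 2n\eta\notin\Z\qquad(1\le n\le2\max_kl_k).
\end{equation}
Fix a generic $\lam^\circ$ and put
\[
 \gam=-2\eta,\qquad s_k=\gam l_k,\qquad \lam^{(a)}=\lam^\circ+2a\eta .
\]
Then $I$ is admissible if and only if $I_k\le2l_k$ for all $k$.

The space of Bethe vectors $\mathfrak B$ has a basis of closed paths
$|a_0,\dots,a_N\rangle$, where $a_0=a_N\in\Z/r\Z$ and
$a_k-a_{k-1}=2l_k-2I_k$ with $I$ admissible. (We absorb the factor
$e^{2\pi ia_0\nu\eta}$ of \cite{T} into this symbol.) The operator
$\check R_{k,k+1}$ interchanges the sites in positions $k$ and $k+1$ by means of
the elliptic $R$ matrix. The boundary operator $Z$, which depends on
$c\in\C$, moves the last site to the front and adds $\kappa$ to its spectral
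parameter:
\[
 Z|a_0,\dots,a_N\rangle=e^{-2cI_N}|a_{N-1},a_0,\dots,a_{N-1}\rangle .
\]
The system is
\begin{equation}\label{system}
\begin{gathered}
 f(z_1,\dots,z_k+\kappa,\dots,z_N)=A_k(z)f(z),\qquad k=1,\dots,N,\\
 A_k=\check R_{k-1,k}\cdots\check R_{12}\,Z\,
     \check R_{N-1,N}\cdots\check R_{k,k+1}.
\end{gathered}
\end{equation}
Let $\Psi_a(t)\in\mathfrak B$ be the Bethe vector
$B_{a+1,a-1}(t_1)\cdots B_{a+M,a-M}(t_M)\Omega_{a-M}$ of \cite[\S3]{T}. It is
shown there, by the Yang--Baxter equation, that $\check R_{k,k+1}$ sends
$\Psi_a(t)$ to the same vector formed with the two sites interchanged.

\begin{lem}\label{bethe}
Put $v_{a,I}=[I]^{-1}Q_I(\lam^{(a)})\,|a_0,\dots,a_N\rangle$ with $a_0=a$. Up to
a non-zero constant factor,
\[
 \Psi_a(t)=\sum_{I\ \mathrm{admissible}}W_I(t;\lam^{(a)})\,v_{a,I}.
\]
Moreover $Zv_{a,I}=e^{-2cI_N}v_{a',I'}$, where $a'=a-2l_N+2I_N$ and
$I'=(I_N,I_1,\dots,I_{N-1})$.
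\end{lem}

\begin{proof}
Iterating the two-side formula \cite[Lemma 3.4]{T} writes $\Psi_a$ as a sum
over the distributions of the $t_j$ among the sites. A variable $t_j$ at the
site $k$ carries the vacuum eigenvalues $\theta(t_j-z_{k'}+2l_{k'}\eta)$ for
$k'>k$ and $\theta(t_j-z_{k'}-2l_{k'}\eta)$ for $k'<k$. If the site of $t_i$
precedes that of $t_j$, the pair carries
$\theta(t_{ij}-2\eta)/\theta(t_{ij})$. By the action of $\beta$ on intertwining
vectors \cite[\S1]{T}, the $I_k$ variables at the site $k$ also contribute
\[
 \prod_j\theta(t_j-z_k+m_k)\prod_{n=1}^{I_k}
 \frac{\theta(2(2l_k+1-n)\eta)}
      {\theta(\lam_{k-1}-2n\eta)\,\theta(\lam_k+2n\eta)} .
\]
These are the factors of $w_I$ and of $(-1)^MQ_I/[I]$. The last assertion holds
because $Q_I/[I]$ is a product over the edges of the closed path.
\end{proof}

\section{Integral solutions}

Let $\Im\tau>0$, $\Im p>0$ and $\sigma=\tau+p$. The elliptic gamma function is
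\[
 \Gamma(x)=\Gamma(x|\tau,p)=\prod_{j,k\ge0}
 \frac{1-\e((j+1)\tau+(k+1)p-x)}{1-\e(j\tau+kp+x)} .
\]
The product shows that the three functions
\[
 \frac{\Gamma(x+p)}{\e(x/2)\theta_\tau(x)\Gamma(x)},\qquad
 \Gamma(x)\Gamma(-x)\theta_\tau(x)\theta_p(x),\qquad
 \frac{\Gamma(x|\tau,p)}
      {\e(x/2)\theta_\sigma(x)\Gamma(x|\tau,\sigma)\Gamma(x|\sigma,p)}
\]
are independent of $x$. Put $\Omega_s(x)=\Gamma(x+s)/\Gamma(x-s)$,
$\phi_s(x)=\Gamma(s+x)\Gamma(s-x)$ and
\begin{align*}
 \Phi(t|\tau,p)&=\prod_{j,k}
 \frac{\Omega_{s_k}(t_j-z_k)}{(\theta_\tau\theta_p)(t_j-z_k-s_k)}
 \prod_{i<j}\frac{\Omega_{-\gam}(t_{ij})\,(\theta_\tau\theta_p)(t_{ij})}
                 {(\theta_\tau\theta_p)(t_{ij}+\gam)}\\
 &=\mathrm{const}\prod_{j,k}\phi_{s_k}(t_j-z_k)
 \prod_{i<j}\frac{\phi_{-\gam}(t_{ij})}{\phi_0(t_{ij})}.
\end{align*}
Let $\bar\Phi$ be obtained by changing the signs of $\gam$ and $s$. The first
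expression, with $\Omega_{-s}=1/\Omega_s$ and \eqref{bal}, gives
\begin{equation}\label{gammaid}
 \Phi\bar\Phi=\Delta_\tau\Delta_p,\qquad
 \Phi(t|\tau,\sigma)\Phi(t|\sigma,p)
 =\e\bigl(-\tfrac{M(M+1)}2\gam\bigr)\Delta_\sigma\,\Phi(t|\tau,p).
\end{equation}

In the {\em initial domain} $\Im\gam<0$, $\Im s_k>|\Im z_k|$, where \eqref{bal}
is dropped, $\int\Phi g\,dt$ denotes the integral over $[0,1]^M$. Elsewhere it
denotes the analytic continuation. Integrals with $\bar\Phi$ are defined by the
change of signs. The following lemma, which refines results of \cite{FTV2,MV},
is proved in the appendix.

\begin{lem}\label{cont}
{\rm(a)} Let $g(t)$ be entire, $1$-periodic in each variable and holomorphic in
the parameters. Then $\int\Phi g\,dt$ is meromorphic in $(\gam,s,z,\tau,p)$, with
poles on a locally finite family of hyperplanes independent of $g$. Near any
other point it is a finite sum of integrals $\int gh\,dt$ over fixed tori
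$\Im t=\mathrm{const}$, where $h$ is holomorphic in the parameters and
independent of $g$. The continuation also exists if $g$ is an entire function
times $w_I$, with arbitrary $m_k$.

{\rm(b)} Suppose that $\gam,s$ are real, or that $s/\gam$ is fixed and $\gam$ is
generic. Let $I$ be admissible and $z$ generic. If $g=W_Ig_1$ or
$g=\bar W_Ig_1$ with $g_1$ symmetric and entire, then $\int\Phi g\,dt$ is
holomorphic at this point, and is there a finite sum of integrals
$\int g_1h\,dt$ as in {\rm(a)}.
\end{lem}

\begin{defn}
The matrix $F$ has the entries
\[
 F_{IJ}(\lam,\mu|\tau,p)=\frac1{M!}\int\Phi(t|\tau,p)\,
 W_I(t;\lam|\tau)\,\bar W_J(t;\mu|p)\,dt ,
\]
and $\bar F$ is defined in the same way with $\bar\Phi$ in place of $\Phi$. We
put $u=\e(\lam\mu/2\gam)F$ and $\bar u=\e(-\lam\mu/2\gam)\bar F$.
\end{defn}

Both $F$ and $\bar F$ are entire and $1$-periodic in $\lam$ and $\mu$. By
\eqref{refl} and the substitution $t\mapsto-t$,
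\begin{equation}\label{symm}
\begin{aligned}
 F(\lam,\mu|\tau,p)^{\mathrm T}&=F(\mu,\lam|p,\tau)|_{z\to-z},\\
 \bar F(\lam,\mu|\tau,p)&=F(-\lam,-\mu|\tau,p)|_{(z,\gam,s)\to(-z,-\gam,-s)} .
\end{aligned}
\end{equation}

\begin{rem}
The case $N=1$ is included by adding a site with $s_k=0$. It has $I_k=0$ for
admissible $I$, and it cancels from the integrands.
\end{rem}

Our main theorem concerns the setting of Section 2. The indices $a,b$ run over
$0,\dots,r-1$, the indices $I,J$ are admissible, and $\e(x)^y$ means $\e(xy)$.

\begin{thm}\label{main}
Assume \eqref{etacond} and $\Im\kappa>0$. Put $\xi=ic/\pi$,
$\mu^{(b)}=\xi+2b\eta$ and
\begin{multline*}
 f^{b,J}(z)=\prod_{k=1}^N
 \bigl(\e(-2b\eta l_k)\rho_{k,J}(\mu^{(b)})\bigr)^{z_k/\kappa}\\
 \times\sum_a\e(-ab\eta)\int\Phi(t|\tau,\kappa)\,
 \bar W_J(t;\mu^{(b)}|\kappa)\,\Psi_a(t)\,dt .
\end{multline*}
\begin{enumerate}
\item[(i)] Each $f^{b,J}$ is a meromorphic solution of \eqref{system}.
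\item[(ii)] If $\xi\notin2\eta\Z+\Z+\kappa\Z$, the $f^{b,J}$ form a basis of the
meromorphic solutions over the field of $\kappa$-periodic functions. Up to
scalar factors in the columns, their matrix in the basis $v_{a,I}$ is
$Y_{aI,bJ}=\e(-ab\eta)F_{IJ}(\lam^{(a)},\mu^{(b)}|\tau,\kappa)$, and
\[
 (Y^{-1})_{bJ,aI}=\frac{\e(ab\eta)}{r(2\pi)^{2M}}\,Q_J(\mu^{(b)}|\kappa)\,
 \bar F_{JI}(\mu^{(b)},\lam^{(a)}|\kappa,\tau)\,Q_I(\lam^{(a)}|\tau).
\]
\item[(iii)] For the remaining $c$, every meromorphic solution is a finite
linear combination, with $\kappa$-periodic coefficients, of the $f^{b,J}$ and
their derivatives in $c$.
\end{enumerate}
If $\Im\kappa<0$, the same holds for the vectors whose coordinates in the basis
$v_{a,I}$ are those of $f^{b,J}$ computed at $(-z,-\kappa,-\eta,-\lam^\circ)$.
\end{thm}

Part (i) rests on the following form of the contour shift used in
\cite{T,FTV2}. In it the parameters are generic, or as in Lemma \ref{cont}(b).

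\begin{lem}\label{rot}
Form $F_{IJ}$ using in $\bar W_J$ any order of the sites, and let the site $N$
have position $k$ in that order. Let $F'$ be obtained by replacing $z_N$ by
$z_N+p$ everywhere and moving the site $N$ to the front in $W$ only. Put
$I'=(I_N,I_1,\dots,I_{N-1})$ and $\lam'=\lam_{N-1}$. Then
\[
 F'_{I'J}(\lam',\mu)=\e(I_N\mu)\,\rho_{k,J}(\mu)^{-1}F_{IJ}(\lam,\mu).
\]
\end{lem}

\begin{proof}
By symmetry of the integrand we may replace $W_I/M!$ by $w_I/\prod I_k!$. We
treat the $m_k$ as independent parameters attached to the sites. Work first in
the part of the initial domain where $\Im s_k$ and $-\Im\gam$ are large. In $F'$
call the variables of the first block $t_j+p$, $j\in S$, where $S$ is the last
block of $I$. No pole is crossed when the corresponding contours are shifted.
We have
\begin{gather*}
 \phi_s(x+p)\theta_\tau(x+p-s)=-\e(x+p/2)\,\phi_s(x)\theta_\tau(x+s),\\
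 \frac{\phi_{-\gam}(x+p)}{\phi_0(x+p)}
 \frac{\theta_\tau(x+p+\gam)}{\theta_\tau(x+p)}
 =\frac{\phi_{-\gam}(x)}{\phi_0(x)}\frac{\theta_\tau(\gam-x)}{\theta_\tau(-x)} .
\end{gather*}
Hence the new product $\Phi w_{I'}$ equals the old product $\Phi w_I$ times
\[
 \prod_{j\in S}\prod_{k'<N}\bigl(-\e(t_j-z_{k'}+p/2)\bigr)
 \prod_{i\notin S}\bigl(-\e(z_N-t_i+p/2)\bigr).
\]
By \eqref{zshift} and \eqref{mult} for the modulus $p$, the function $\bar W_J$
acquires the inverse of this factor times
$\rho_{k,J}^{-1}\,\e(I_N(\mu+M\gam-\sum s_{k'}))$. Now continue analytically and
impose \eqref{bal}. The path is then closed, so the $m_k$ are also those of the
rotated path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
By Lemma \ref{cont}(b) applied to $\bar W_J$, the integral is a well-defined
linear functional of $\Psi_a$, meromorphic in $z$. It does not depend on the
order of the sites in $\Psi_a$. Thus $\check R$ transforms the vector
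$y=\sum_{a,I}Y_{aI,bJ}v_{a,I}$ into the vector formed with two sites
interchanged in $W$, the order in $\bar W_J$ being kept.

Suppose that the site $k$ has been moved to the end. Since
$\e(\xi)=e^{-2c}$, Lemmas \ref{bethe} and \ref{rot} show that the vector with
this site in front, at $z_k+\kappa$, equals $d_kZy$, where
$d_k=\e(2b\eta l_k)\rho_{k,J}(\mu^{(b)})^{-1}$. Moving the site back to its
place, we get $y|_{z_k\to z_k+\kappa}=d_kA_ky$. The prefactor in $f^{b,J}$
removes the constants $d_k$.

For $\Im\kappa<0$, formula \eqref{symm} shows that the stated vectors are again
integrals of $\Psi_a$, now against $\bar\Phi$. Lemma \ref{rot} shifts $-z_k$ by
$-\kappa$, and the same argument applies.
\end{proof}

\section{Inversion formula}

\subsection*{Cancellation of residues}

In this subsection the parameters are generic. Call a meromorphic function of
$\lam$ {\em neutral} (for the modulus $\tau$) if its poles lie in the
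{\em clusters} $\omega+\{-M,\dots,M\}\gam$, $\omega\in\Z+\tau\Z$, and its
residues on each cluster add up to zero.

Let $I',\lam'$ be as in Lemma \ref{rot}, and let $W'$ be the weight functions
for the sites in the order $N,1,\dots,N-1$, with $z_N+\varkappa$ in place of
$z_N$. A column $(f_I(\lam))$ has {\em type} $\varkappa$ if
\[
 f_I(\lam)=\ell_\lam\bigl(W_I(\cdot\,;\lam)\bigr)
 =\ell'_{\lam'}\bigl(W'_{I'}(\cdot\,;\lam')\bigr).
\]
Here $\ell,\ell'$ are linear functionals independent of $I$, given by
integration over compact sets against densities which are entire in the
subscript. A row has type $\varkappa$ if the same holds with $\bar W,\bar W'$.
Put $G(x)=\e(-x^2/4\gam)$.

\begin{lem}\label{cancel}
{\rm(a)} If a row $g$ and a column $f$ have the same type, then
$g(\lam)Q(\lam)f(\lam)$ is neutral.

{\rm(b)} As functions of $\lam$, the columns of $u(\lam,\mu|\tau,p)$ and the rows
of $\bar u(\mu,\lam|p,\tau)$ have type $p$. The columns of
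$\bar u(\lam,\mu|\tau,p)$ and the rows of $u(\mu,\lam|p,\tau)$ have type $-p$.

{\rm(c)} If a column $f$ has type $\varkappa$, then $G(\lam)f(\lam)$ has type
$\varkappa-\tau$.
\end{lem}

\begin{proof}
(a) The function $gQf$ is obtained by applying two functionals to the kernel of
Corollary \ref{kernel}. So its poles lie in $\gam\Z+\Z+\tau\Z$. They come from
the factors of $Q_I$ containing $\lam_0$ or $\lam_N$, and hence lie in the
clusters.

We have $Q_I(\lam)=Q'_{I'}(\lam')$ and $\lam'=\lam+2s_N-2\gam I_N$. The sum of
the residues of all $g_IQ_If_I$ at the points of $\omega+\gam\Z$ is therefore the
sum of the residues, at $\lam'\in\omega+2s_N+\gam\Z$, of a functional of the
kernel for the rotated sites. That kernel is holomorphic at these points, again
by Corollary \ref{kernel}.

(b) Lemma \ref{rot} gives
$u_{IJ}(\lam,\mu)=\e((\lam'-2s_N)\mu/2\gam)\,\rho_{N,J}(\mu)F'_{I'J}(\lam',\mu)$.
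With Lemma \ref{cont}(a) this proves the first claim. The other three follow
from \eqref{symm} and \eqref{refl}.

(c) Apply \eqref{zshift} to the first site of $W'$. A direct computation gives
$G(\lam)\rho_{1,I'}(\lam')=\e(Ms_N)G(\lam'-2s_N)$, which depends on $\lam'$ only.
\end{proof}

\subsection*{Behaviour at infinity}

Now let $\gam,s,z$ be real and generic. Introduce the matrices
\[
 A^\eps(\lam)_{IL}=W_I(z_L^\eps;\lam),\quad
 \bar A^\eps(\lam)_{LJ}=\bar W_J(z_L^\eps;\lam),\quad
 D^\eps(h)=\operatorname{diag}(\Res_L^\eps h).
\]
Proposition \ref{orth} takes the two equivalent forms
\begin{equation}\label{matorth}
 A^\eps D^\eps(\Delta)\bar A^\eps=(-\eps)^MQ^{-1},\qquad
 \bar A^\eps QA^\eps=(-\eps)^MD^\eps(\Delta)^{-1}.
\end{equation}
Put $\vartheta_\tau(\lam)=\exp(\pi M(\Im\lam)^2/\Im\tau)$. By
quasi-periodicity in $\lam$ we have, for $t$ in a compact set,
\begin{equation}\label{bound}
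 W_I(t;\lam)=O\Bigl(\vartheta_\tau(\lam)
 \exp\frac{2\pi\Im\lam\sum_j\Im t_j}{\Im\tau}\Bigr),\qquad
 Q_I(\lam)=O(\vartheta_\tau(\lam)^{-2}).
\end{equation}
The second bound holds at a fixed distance from the poles. For $\bar W_I$ the
exponent has the opposite sign. For complex parameters, the same bounds hold
locally uniformly with an extra factor $e^{\mathrm{const}|\Im\lam|}$.

\begin{lem}\label{asym}
Put $y=\Im\lam/\Im\tau-\Im\mu/\Im p$ and
\begin{align*}
 F^\eps&=(2\pi i\eps)^MA^\eps(\lam|\tau)D^\eps(\Phi)\bar A^\eps(\mu|p),\\
 \bar F^\eps&=(-2\pi i\eps)^MA^\eps(\lam|\tau)D^\eps(\bar\Phi)\bar A^\eps(\mu|p).
\end{align*}
There is $\delta>0$ such that $F-F^\eps$ for $\eps y\le0$, and
$\bar F-\bar F^\eps$ for $\eps y\ge0$, are
$O(\vartheta_\tau(\lam)\vartheta_p(\mu)e^{-\delta|y|})$. The matrices
$F,\bar F,F^\eps,\bar F^\eps$ are all $O(\vartheta_\tau(\lam)\vartheta_p(\mu))$.
\end{lem}

\begin{proof}
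Let $g=W_I\bar W_J$ and
$\beta=\prod_{i<j}\sin\pi(t_{ij}+\gam)/\sin\pi t_{ij}$. Then $\Sym\beta$ is the
non-zero constant $\prod_{n=1}^M\sin\pi n\gam/\sin\pi\gam$, so
$F_{IJ}=(\Sym\beta)^{-1}\int\Phi g\beta\,dt$. Near $\R^M$ the function
$\Phi/\Delta$ is holomorphic.

Take parameters in the initial domain very close to the given real ones, and
fix a small $\delta>0$. Move $t_M,\dots,t_1$ successively to the lines
$\Im t_j=-j\delta$. The poles crossed by $t_j$ are exactly the lower poles
$z_k-s_k$ and $t_{j'}+\gam$, for those $t_{j'}$ already fixed at a residue. They
are simple, as in Lemma \ref{iter}. All resulting terms continue holomorphically
to the real parameters.

By Lemma \ref{iter}, the terms in which every variable is fixed add up to
$F^-_{IJ}$. In each other term $g$ is integrated against a bounded function over
a compact set on which $\sum\Im t_j\le-\delta$. For $y\ge0$, \eqref{bound} gives
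the required estimate. For $y\le0$ move $t_1,\dots,t_M$ upwards instead. The
change of the signs of $\gam$ and $s$ interchanges $z_L^+$ and $z_L^-$, which
gives the statement for $\bar F$. The last assertion follows, since the points
$z_L^\eps$ are real.
\end{proof}

\begin{thm}\label{inv}
Let $\gam,s$ be real and $z$ generic, and restrict all matrices to admissible
indices. For $n\in\Z$ and $\Im\xi\notin\Z\Im p$,
\[
 \frac12\int_\xi^{\xi+2}u(\lam,\mu|\tau,p)\,Q(\mu|p)\,
 \bar u(\mu,\lam-n\gam|p,\tau)\,d\mu
 =(2\pi)^{2M}\delta_{n0}\,Q(\lam|\tau)^{-1}.
\]
\end{thm}

\begin{proof}
The integrand is
\[
 H_n(\mu)=\e(n\mu/2)\,F(\lam,\mu|\tau,p)\,Q(\mu|p)\,
 \bar F(\mu,\lam-n\gam|p,\tau).
\]
For odd $n$ it changes sign under $\mu\mapsto\mu+1$, and the integral is zero.

Let $n$ be even, and suppose first that $\gam,s,z$ are real and generic. The
function $H_n$ is $1$-periodic. It is neutral for the modulus $p$ by Lemma
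\ref{cancel}, both types being $-\tau$. Hence the integral does not depend on
$\Im\xi$. Let $\Im\xi\to\eps\infty$ through $(\Z+\frac12)\Im p$. By Lemma
\ref{asym}, \eqref{matorth} and \eqref{gammaid}, the product $FQ\bar F$ tends
uniformly to
\[
 F^\eps Q\bar F^\eps=(2\pi)^{2M}(-\eps)^M
 A^\eps(\lam|\tau)D^\eps(\Delta_\tau)\bar A^\eps(\lam-n\gam|\tau),
\]
which does not depend on $\mu$. If $n\ne0$, choose $\eps$ so that $\e(n\mu/2)$
tends to zero; the integral then vanishes. If $n=0$, the limit is
$(2\pi)^{2M}Q(\lam|\tau)^{-1}$ by \eqref{matorth}.

The identity extends to complex $z$ by analytic continuation. Finally, let
generic real $(\gam,s)$ tend to the given values. For admissible $I,K$ and all
$J$, the entries $F_{IJ}$ and $\bar F_{JK}$ converge by Lemma \ref{cont}(b). For
non-admissible $J$, $Q_J$ tends to zero uniformly on the contour.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii), (iii)}]
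Take $p=\kappa$, $\lam=\lam^{(a)}$ and $n=a'-a$ with $0\le a,a'<r$, so that
$\lam-n\gam=\lam^{(a')}$. Suppose first that $\Im\xi\notin\Z\Im\kappa$. The points
$\mu^{(b)}$ run through $\xi+\frac2r\Z$ modulo $2$. Since $r\gam\in\Z$, we have
$H_n(\mu)\e(jr\mu/2)=H_{n+jr}(\mu)$. The Fourier series of $H_n$ and Theorem
\ref{inv} give
\[
 \frac1r\sum_bH_n(\mu^{(b)})
 =\sum_{j\in\Z}\frac{\e(-jr\xi/2)}2\int_\xi^{\xi+2}H_{n+jr}\,d\mu
 =(2\pi)^{2M}\delta_{aa'}Q(\lam^{(a)}|\tau)^{-1}.
\]
As $\e(n\mu^{(b)}/2)=\e(n\xi/2)\e((a'-a)b\eta)$, this is the formula for
$Y^{-1}$. By continuity it holds whenever all $Q_J(\mu^{(b)}|\kappa)$ are finite,
in particular for $\xi\notin2\eta\Z+\Z+\kappa\Z$. For any solution $f$, the
coordinates of $f$ in the basis $f^{b,J}$ are $\kappa$-periodic in each $z_k$.
This proves (ii).

For (iii), the solutions $f^{b,J}$ are entire in $c$, and their determinant is
not identically zero. Suppose it vanishes at $c_0$ to order $d>0$, identically
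in $z$. Take a shortest linear relation between the columns at $c_0$, with
meromorphic coefficients one of which is $1$. The $A_k$ are invertible, so
minimality forces the coefficients to be $\kappa$-periodic. Replace the column
with coefficient $1$ by this combination divided by $c-c_0$. The new columns are
again solutions, holomorphic in $c$, and the order of vanishing is $d-1$. After
$d$ steps we obtain a fundamental matrix of the required form.
\end{proof}

\section{Heat equation}

\begin{thm}\label{heat}
Let $\Im\gam<0$ and $\sigma=\tau+p$. Suppose that the parameters are generic, or
that $s/\gam$ is any real vector and $\gam,z$ are generic. Restrict all matrices
to admissible indices. Then for almost every $x_0\in\C$,
\begin{multline*}
 G(\lam)G(\nu)\int_{x_0+\gam\R}u(\lam,\mu|\tau,\sigma)\,Q(\mu|\sigma)\,
 u(\mu,\nu|\sigma,p)\,G(\mu)\,d\mu\\
 =C\,u(\lam,\nu|\tau,p),
\end{multline*}
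where the integral converges absolutely and
\[
 C=-i\sqrt{2i\gam}\;(-2\pi i)^M\,\e\bigl(-\tfrac{M(M+1)}2\gam\bigr),
\]
with the principal branch of the square root.
\end{thm}

\begin{rem}
The parameters $\eta$ and $\Lambda_k$ of \cite{FV1} are $\gam/2$ and
$2s_k/\gam$. Their universal hypergeometric function is $M!\,u(\lam,-\mu)$, their
Shapovalov form is $Q(-\mu)$, and their function $\alpha$ is $G$. Thus Theorem
\ref{heat} is \cite[Conjecture 3.3]{FV1}, with the constant $M!\,C$. For $M=1$
the value of $C$ agrees with \cite[Theorem 2.1]{FV2}.
\end{rem}

We first deduce a uniqueness statement from the inversion formula.

\begin{lem}\label{unique}
Let $\gam,s,z$ be real and generic, and let $\Im\nu\notin\Z\Im p$. Let $E(\lam)$
be an entire $1$-periodic column which is $o(\vartheta_\tau(\lam))$ as
$|\Im\lam|\to\infty$. If
$\bar u(\mu,\lam|p,\tau)\,Q(\lam|\tau)\,\e(\lam\nu/2\gam)E(\lam)$ is neutral for
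every $\mu$, then $E=0$.
\end{lem}

\begin{proof}
Put $h=Q(\lam|\tau)E$ and $\nu_n=\nu-2n\gam$. The integral over a period
\[
 X_n=\int\bar F(\nu_n,\lam|p,\tau)\,h(\lam)\,\e(n\lam)\,d\lam
\]
has a neutral integrand, so it does not depend on
$\Im\lam\in(\Z+\frac12)\Im\tau$. By Lemma \ref{asym} and \eqref{bound}, $\bar Fh$
tends to zero in both directions. Hence $X_n=0$ for all $n\in\Z$.

Write $\bar F(\mu,\lam|p,\tau)=\sum_j\bar F_j(\mu)\e(j\lam)$ and
$P(\mu)=F(\lam,\mu|\tau,p)Q(\mu|p)$. On the line $\Im\mu=\Im\nu$ we claim that
\begin{equation}\label{pointwise}
 \sum_j\e(j\lam)\,P(\mu+2j\gam)\,\bar F_j(\mu+2j\gam)
 =(2\pi)^{2M}Q(\lam|\tau)^{-1}.
\end{equation}
Indeed, the series converges uniformly and is $1$-periodic in $\mu$. Its integral
against $\e(n\mu)$ over a period equals that of $H_{2n}$, which is given by
Theorem \ref{inv}.

On $\Im\lam=\Im\tau/2$ expand $h=\sum_kh_k\e(-k\lam)$, so that
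$X_n=\sum_k\bar F_{k-n}(\nu_n)h_k$. The matrices $P(\nu_n)$ are bounded, and the
double series below converges absolutely. Applying \eqref{pointwise} with
$\mu=\nu_k$ and $j=k-n$, we get
\[
 0=\sum_n\e(-n\lam)P(\nu_n)X_n
 =(2\pi)^{2M}Q(\lam|\tau)^{-1}h(\lam)=(2\pi)^{2M}E(\lam).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{heat}]
After division by $\e(\lam\nu/2\gam)$, the assertion reads
$U=CF(\lam,\nu|\tau,p)$, where
\[
 U(\lam,\nu)=\int G(\mu-\lam-\nu)\,F(\lam,\mu|\tau,\sigma)\,Q(\mu|\sigma)\,
 F(\mu,\nu|\sigma,p)\,d\mu .
\]
For generic parameters the integrand is neutral for the modulus $\sigma$. This
follows from Lemma \ref{cancel}: the rows of $u(\lam,\mu|\tau,\sigma)$ have type
$-\tau$, and the columns of $G(\mu)u(\mu,\nu|\sigma,p)$ have type
$p-\sigma=-\tau$.

{\em Step 1: real parameters.}
Let $\gam,s,z$ be real and generic, with $0<2M\gam<1$. Choose $v\in\Z-\sigma$ with
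$\Re v>0$, and $x_1\in(M\gam,1-M\gam)$ which is not a pole of $Q$. Define $U$ by
integration over $x_1+n+v\R$, $n\in\Z$. These lines stay at a fixed distance from
the poles of $Q$ and separate no cluster. Along them $G$ has Gaussian decay, and
$\int G\,d\mu=-i\sqrt{2i\gam}$. By Lemma \ref{asym} and \eqref{bound}, for fixed
$\nu$ the product $FQF$ is $O(\vartheta_\tau(\lam))$ on these lines, uniformly in
$\mu$ and $n$. By neutrality $U$ does not depend on $n$. It is therefore entire
and $1$-periodic in $\lam$.

Let $\Im\lam\to-\eps\infty$, and choose $n$ so that the line passes within
distance $1$ of $\lam+\nu$. While $\mu-\lam-\nu$ stays bounded, both
\[
 \frac{\Im\lam}{\Im\tau}-\frac{\Im\mu}{\Im\sigma}
 \qquad\text{and}\qquad
 \frac{\Im\mu}{\Im\sigma}-\frac{\Im\nu}{\Im p}
\]
tend to $-\eps\infty$, because $\Im\sigma>\Im\tau$. By Lemma \ref{asym},
\eqref{matorth} and \eqref{gammaid}, the product $FQF$ then equals, up to
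$o(\vartheta_\tau(\lam))$,
\[
 F^\eps(\lam,\mu|\tau,\sigma)\,Q(\mu|\sigma)\,F^\eps(\mu,\nu|\sigma,p)
 =(-2\pi i)^M\e\bigl(-\tfrac{M(M+1)}2\gam\bigr)F^\eps(\lam,\nu|\tau,p).
\]
The right hand side does not depend on $\mu$. The uniform bound above controls
the Gaussian tails. Hence $E=U-CF(\lam,\nu|\tau,p)$ is $o(\vartheta_\tau(\lam))$ in
both directions.

The columns of $\e(\lam\nu/2\gam)U$ are locally uniformly convergent
superpositions of columns of $G(\lam)u(\lam,\mu|\tau,\sigma)$. By Lemma
\ref{cancel} the latter have type $\sigma-\tau=p$, as do the columns of
$u(\lam,\nu|\tau,p)$. So the columns of $E$ satisfy the hypotheses of Lemma
\ref{unique}. Thus $U=CF$ for $\Im\nu\notin\Z\Im p$, and by continuity for all
$\nu$.

{\em Step 2: continuation.}
Consider the connected set $\mathcal P$ of parameters with $\Im\gam<0$ which avoid
the polar hyperplanes of the three matrices $F$. Let $d(\mu)$ be the minimum of
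$1$ and the distance from $\mu$ to the poles of $Q(\mu|\sigma)$. By Lemma
\ref{cont}(a) and \eqref{bound}, the integrand of $U$ is locally uniformly
$O(|G(\mu)|e^{\mathrm{const}|\mu|}d(\mu)^{-2M})$.

Call an oriented line {\em good} if it satisfies three conditions: its direction
lies in the sector of decay of $G$ containing $\gam$; it meets none of the
segments $\omega+[-M,M]\gam$, $\omega\in\Z+\sigma\Z$; and
$d(\mu)\ge\mathrm{const}\,(1+|\mu|)^{-3}$ on it. By the Borel--Cantelli lemma,
almost every line of direction $\gam$ is good.

For generic parameters all good lines give the same integral. To see this, join
two of them by arcs of large radius $R$ on which $d(\mu)\ge\mathrm{const}/R$. A
cluster whose segment does not meet the arcs contributes zero by neutrality. The
arcs and the remaining clusters contribute $O(e^{-\delta R^2})$ for some
$\delta>0$.

At any point of $\mathcal P$, Dirichlet's approximation theorem gives a primitive
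vector $v\in\Z+\sigma\Z$ with $|\Im(\bar v\gam)|$ arbitrarily small. Lines of
direction $v$ are closed on the torus $\C/(\Z+\sigma\Z)$, whose width across them
is $\Im\sigma/|v|$. The segment has the smaller width $2M|\Im(\bar v\gam)|/|v|$.
So, for the proper sign of $v$, some such line is good and stays at a positive
distance from the segments and the poles. It remains good for nearby parameters,
if $v$ is moved with $\sigma$. Consequently $U$ extends to a holomorphic function
on $\mathcal P$.

In the same way, the integral of Step 1 is holomorphic in a complex neighbourhood
of the real parameters used there. It equals $CF$ in that neighbourhood, and its
line is good when $\Im\gam<0$. Hence $U=CF$ on all of $\mathcal P$.

{\em Step 3: arbitrary real $s/\gam$.}
Approximate $s/\gam$ by generic real vectors. All poles of $Q$ then lie on the
lines $\omega+\gam\R$, at bounded distance from $\omega$. So almost every line of
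direction $\gam$ is good uniformly in the approximation. By Lemma \ref{cont}(b),
the entries $F_{IJ}$ and $F_{JK}$ with $I,K$ admissible converge and obey the
bounds of Step 2 uniformly, while $Q_J\to0$ for non-admissible $J$. Dominated
convergence completes the proof.
\end{proof}

\section{Comments}

For irrational real $\eta$ the heights $a$ run over $\Z$, and the system has
infinite rank \cite[Remark 1.4]{T}. The proof of Theorem \ref{main}(i) shows that
for every $\mu$ the columns of
$\e(-\lam^{(a)}\xi/2\gam)\,u(\lam^{(a)},\mu|\tau,\kappa)$ solve it up to constant
multipliers. Theorem \ref{inv} then expresses each basis vector $v_{a,I}$ as a
superposition of these columns. This is the form which completeness takes in that
case.

We have not treated real steps $\kappa$, nor the rational $\eta$ excluded by
\eqref{etacond}. The modular relations of \cite{FV2} are also not proved here for
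$M>1$. Shakirov \cite{S} has recently conjectured a Gaussian identity for
Shiraishi functions which resembles Theorem \ref{heat}. It would be interesting to
deduce one from the other.

\appendix
\section{Analytic continuation of the integrals}

We prove Lemma \ref{cont}. Put $t_0=0$. Each integrand has the form
\[
 h(t)\Big/\prod_\alpha\bigl(1-\e(t_i-t_j+c_\alpha)\bigr),
\]
with $h$ entire and $1$-periodic. The denominators $\theta_\tau(t_{ij})$ of $w_I$
and $\tilde w_I$ are cancelled by $1/\phi_0(t_{ij})$. We regard each factor
$\alpha$ as an arrow $i\to j$ of length $c_\alpha$ in a graph on $0,\dots,M$. With
$\omega\in\Z_{\ge0}\tau+\Z_{\ge0}p$ and $i,j\ge1$, the arrows are
\[
 0\to j:\ z_k+s_k+\omega,\qquad j\to0:\ s_k-z_k+\omega,\qquad
 i\to j:\ -\gam+\omega .
\]

Consider any subfamily of arrows. A torus $\Im t_j=y_j$, with $y_0=0$, is
{\em separating} for it if $y_i-y_j+\Im c_\alpha>0$ for all its arrows. Such a
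torus exists if and only if the length of every directed cycle has positive
imaginary part. The inequalities are linear. Hence the parameters which admit a
separating torus form a convex open set, containing the initial domain. On this
set the integral over a separating torus is holomorphic, and it is independent of
the torus by Cauchy's theorem.

At a given point only finitely many simple cycles have a length $c$ with
$\Im c\le0$. For such a cycle let $1-Y_1,\dots,1-Y_n$ be its factors. Then
$Y_1\cdots Y_n=\e(c)$, and
\[
 1=\frac1{1-\e(c)}\sum_{i=1}^nY_1\cdots Y_{i-1}(1-Y_i).
\]
Multiplying the integrand by this identity gives a sum of terms, each of which
lacks one arrow of the cycle. After finitely many such steps every term has a
separating torus at the given point. We obtain a meromorphic continuation to a
convex open set containing that point and the initial domain. Two such
continuations agree, since the intersection of their domains is convex. Poles
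occur only where the length of a simple cycle is an integer. This proves (a).

For (b), by \eqref{refl} it suffices to take $g=W_Ig_1$. By Lemma \ref{unfold} the
integral equals $M!\,[I]^{-1}\int\Phi\tilde w_Ig_1\,dt$, and $[I]\ne0$ at the given
point. The zeros of $\tilde w_I$ cancel some of the arrows with $\omega=0$. The
remaining ones with $\omega=0$ are
\[
 i\to j\ \ (i<j),\qquad 0\to j\ \ (k\le k(j)),\qquad j\to0\ \ (k\ge k(j)).
\]

A cycle which avoids $0$ therefore has length $-n\gam+\omega$ with $\omega\ne0$.
This is not an integer under our hypotheses. A cycle through $0$ and $n$ other
vertices has length $z_k-z_{k'}+s_k+s_{k'}-(n-1)\gam+\omega$. Under our hypotheses
this can be an integer only if $k=k'$ and $\omega=0$. In that case the $n$ vertices
increase along the cycle and all lie in the $k$-th block, so $n\le I_k$. The length
is then $2s_k-(n-1)\gam$, which is not an integer because $I$ is admissible. Thus
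no pole passes through the given point, and (b) follows. \qed

\end{document}
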